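\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Sc}{\mathcal{R}}
\newcommand{\Bm}{B_{\max}}
\begin{document}

\title{\bf The energy and the free energy of the Bardeen black hole without spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the least energy and the free energy of a magnetic black hole in a round cavity, assuming no symmetry for the geometry or the field inside. For any nonlinear electrodynamics whose energy density increases with the magnetic field, they are given by the spherical formulas with the energy density replaced by its convex envelope. A spherical black hole either minimizes the energy at fixed entropy, or can be deformed towards the infimum over an arbitrarily small barrier. Every magnetic black hole with a regular centre is of the second kind. The free energy of the Bardeen theory is therefore exactly that of pure gravity, and the stable small black hole of the spherical calculation is absent. The Bardeen black hole becomes a minimizer if and only if the field is kept below a threshold, which we determine.
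\end{abstract}

\noindent PACS number(s): 04.70.Bw, 04.70.Dy, 14.80.Hv\\
Keywords: Regular black hole; Quasilocal energy; Phase transition

\section*{I.\quad Introduction}

A black hole has an entropy and a temperature \cite{Bek,Haw}. York showed that it can be in stable equilibrium with a heat bath when it is enclosed by a wall \cite{York}. The equilibrium is found by minimizing $E-TS$ over geometries that satisfy the Einstein constraints \cite{WY}, where $E$ is the Brown--York energy \cite{BY}. With a fixed charge in the cavity there can be a first-order transition between a small and a large black hole, both in Maxwell theory \cite{CV} and in nonlinear electrodynamics \cite{WWY}.

The Bardeen black hole \cite{Bardeen} has a regular centre and is the field of a magnetic monopole in a nonlinear electrodynamics \cite{ABG,Bron}. Man and Cheng \cite{MC} computed its local temperature, heat capacity and off-shell free energy. They found a stable small black hole, an unstable intermediate one and a stable large one. Later work corrected the first law of regular black holes \cite{MZ} and derived their thermodynamics from the Euclidean action \cite{Tzikas,SS,Cui}. It also separated the couplings of the Bardeen Lagrangian from the mass and the charge \cite{WW,BO}. The exterior of the Bardeen black hole is linearly stable \cite{MS}, while the core has a gradient instability \cite{DT}.

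These thermodynamic studies compare spherically symmetric configurations only. A heat bath imposes no such symmetry, and linear perturbations do not show whether a black hole has the lowest free energy. Here we remove the assumption and calculate the energy, the free energy and the barrier exactly. The new step is an explicit family of solutions of the constraints in which the flux is gathered into thin layers. It is suggested by laminates in the calculus of variations \cite{Dac} and by magnetic domains in metals \cite{Condon}, and its metric resembles the collars of Ref.~\cite{MaS}. The matching lower bound adapts the known proofs of the charged Penrose inequality \cite{Jang,HI} and of its quasilocal versions \cite{ST,Miao,LM,AKY,CM}. To our knowledge, the exact infimum for a nonconvex energy density, the absence of a barrier and the consequences for regular black holes are new. They are derived in Section II and discussed in Section III.

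\section*{II.\quad The thermodynamic quantities without spherical symmetry}

\subsection*{A.\quad The spherical black hole and its local temperature}

We set $G=c=\hbar=k_B=1$ and take the magnetic charge $q$ to be positive. The Bardeen metric is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
f=1-\frac{2Mr^2}{(r^2+q^2)^{3/2}} .
\label{bardeen}
\end{equation}
Let $r_H$ be the horizon radius and $R>r_H$ the radius of the wall. With $y=r_H^2/q^2$, the mass is given by $2M/q=\mu(y)\equiv(y+1)^{3/2}/y$, and the nonextremal black holes have $y>2$. The temperature at the wall is \cite{MC}
\begin{equation}
T_{loc}=\frac{y-2}{4\pi r_H(y+1)\sqrt{f(R)}},\qquad
f(R)=1-\frac{\mu(y)}{\mu_R},\qquad \mu_R=\mu(R^2/q^2).
\label{Tloc}
\end{equation}

The three branches found numerically in Ref.~\cite{MC} can be located exactly. The derivative $dT_{loc}/dr_H$ has the sign of
\begin{equation}
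(y-2)^2-3y(y-6)f(R)=\frac{3(y-6)(y+1)^{3/2}}{\mu_R}-2(y^2-7y-2).
\end{equation}
The left side is positive for $y\le6$, and the right side is positive for $6<y\le y_0=(7+\sqrt{57})/2$. For $y>y_0$ the sign is that of $W-\mu_R$, where
\begin{equation}
W=\frac{3(y-6)(y+1)^{3/2}}{2(y^2-7y-2)},\qquad
\frac{W'}{W}=\frac{(y-2)^2(y-13)}{2(y+1)(y-6)(y^2-7y-2)} .
\end{equation}
The function $W$ diverges at $y_0$ and at infinity. It exceeds $\mu(y)$, so every root of $W=\mu_R$ has $r_H<R$. Hence $T_{loc}$ has exactly two extrema, at $r_1<\sqrt{13}\,q<r_2$, when $\mu_R>W(13)=147\sqrt{14}/76$, that is, when $R/q$ exceeds about $7.02$. Otherwise it is increasing. The small black holes are those with $r_H<r_1$, and all of them have $r_H<2R/3$.

The source of (\ref{bardeen}) is the field $B=q/r^2$ in the theory \cite{ABG} whose energy density for a purely magnetic field is
\begin{equation}
\rho(B)=\rho_0\Big(\frac{B}{B+B_0}\Big)^{5/2},\qquad
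\rho_0=\frac{3M}{4\pi q^3},\qquad B_0=\frac1q .
\label{rhoB}
\end{equation}
The constants $\rho_0$ and $B_0$ are couplings of the Lagrangian, so the theory changes along the curve (\ref{Tloc}). We shall test each black hole on this curve against the other states of its own theory.

From now on $\rho$ is any continuous function on $[0,\infty)$ with $\rho(0)=0$ that is smooth, with $\rho'>0$, for $B>0$. The spherical solution with horizon radius $r_H$ has the metric function
\begin{equation}
f_s(r)=\frac1r\int_{r_H}^r\big(1-s(r')\big)\,dr',\qquad s(r)=8\pi r^2\rho(q/r^2).
\label{fs}
\end{equation}
We call a metric function \emph{nondegenerate} if it is at least $c(r-r_H)$ on $[r_H,R]$ for some $c>0$. This holds for (\ref{bardeen}) when $y>2$.

\subsection*{B.\quad The states of the cavity}

A \emph{state} is a smooth Riemannian metric $g$ and a smooth divergence-free field $\mathbf B$ on $S^2\times[0,1]$ with the following properties.
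\begin{enumerate}
\item[(a)] The scalar curvature is $\Sc=16\pi\rho(|\mathbf B|)$. With zero extrinsic curvature and zero electric field, all the constraints then hold.
\item[(b)] The outer boundary, the wall, is a round sphere of radius $R$. Its outward mean curvature $k$ is positive, and the normal component of $\mathbf B$ on it is $q/R^2$.
\item[(c)] The inner boundary, the horizon, is a minimal surface of area $4\pi r_H^2$, and no surface enclosing it has smaller area.
\item[(d)] $|\mathbf B|<\Bm$ everywhere.
\end{enumerate}
The theory itself has $\Bm=\infty$. A finite $\Bm$ will tell us which field strengths matter. Conditions (b) and (c) give $r_H<R$. The energy, entropy and off-shell free energy of a state are
\begin{equation}
E=\frac1{8\pi}\int_{\rm wall}\Big(\frac2R-k\Big)dA,\qquad S=\pi r_H^2,\qquad F_{off}=E-TS .
\end{equation}
We define the free energy $F(T)$ as the infimum of $F_{off}$ over all states. For spherical states this is the prescription of Refs.~\cite{York,WY,WWY}, and the energy is
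\begin{equation}
E_s(r_H)=R\big(1-\sqrt{f_s(R)}\big).
\end{equation}

Let $\rho_*$ be the convex envelope of $\rho$, the largest convex function on $[0,\Bm)$ that does not exceed $\rho$. For $B>0$,
\begin{equation}
\rho_*(B)=\inf\big\{\theta\rho(B_1)+(1-\theta)\rho(B_2):\ \theta B_1+(1-\theta)B_2=B\big\},
\label{env}
\end{equation}
where $0\le\theta\le1$ and $0<B_1,B_2<\Bm$. We put
\begin{equation}
s_*(r)=8\pi r^2\rho_*(q/r^2),\qquad f_*(r)=\frac1r\int_{r_H}^r(1-s_*)\,dr',
\end{equation}
\begin{equation}
E_*(r_H)=R\big(1-\sqrt{f_*(R)}\big).
\label{Estar}
\end{equation}
Since $\rho_*$ is convex and $0\le\rho_*\le\rho$, it is continuous, and both $\rho_*(B)$ and $\rho_*(B)/B$ are nondecreasing. Thus $s_*$ is nonincreasing, and
\begin{equation}
J=\{r_H\in(0,R):\ q/r_H^2<\Bm,\ s_*(r_H)<1\}
\end{equation}
is an interval. We show in the next two parts that $E_*$ is the infimum of the energy.

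\subsection*{C.\quad States with layered flux}

Fix $r_H$. A \emph{profile} is a smooth function $b(r,\xi)$ on $[r_H,R]\times\mathbb R$, with values in $(0,\Bm)$, such that
\begin{itemize}
\item $b$ is even in $\xi$, has period 1, and has mean $q/r^2$ over a period;
\item for some $\delta\in(0,1/2)$, $b=q/r^2$ whenever $\xi$ is within $\delta$ of an integer or $r\ge(1-\delta)R$.
\end{itemize}
For a profile we write
\begin{equation}
s_b=8\pi r^2\rho(b),\qquad \bar s(r)=\int_0^1s_b\,d\xi,\qquad
f_b(r)=\frac1r\int_{r_H}^r(1-\bar s)\,dr' .
\end{equation}
Suppose that $f_b$ is nondegenerate. For each large integer $n$ we construct a state with horizon radius $r_H$ and
\begin{equation}
E=R\big(1-\sqrt{f_b(R)}\big)+O(\eta),\qquad \eta=n^{-1/2}.
\label{En}
\end{equation}
The constants in the $O$ symbols depend on the profile but not on $n$.

\medskip\noindent\emph{The metric.} Let $z\in[-1,1]$ be the cosine of the polar angle, and consider
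\begin{equation}
g=\frac{dr^2}{f(r)}+r^2\Big(\frac{dz^2}{h(r,z)}+h(r,z)\,d\varphi^2\Big).
\label{ansatz}
\end{equation}
A surface of constant $r$ has area $4\pi r^2$, Gauss curvature $K=-h_{zz}/(2r^2)$ and principal curvatures $\kappa_\pm=\sqrt f\,\big(1/r\pm h_r/(2h)\big)$. Its mean curvature is $k=2\sqrt f/r$. The identity $\Sc=2K-2\sqrt f\,\partial_rk-k^2-\kappa_+^2-\kappa_-^2$ gives
\begin{equation}
\frac{r^2}{2}\Sc=-\frac12h_{zz}-(rf)'-\frac{r^2f\,h_r^2}{4h^2}.
\label{scal}
\end{equation}
Introduce
\begin{equation}
\omega=1-\frac rR,\qquad \chi(z)=\frac{n(1-z^2)}{1+n(1-z^2)},\qquad \bar\chi=\int_0^1\chi\,dz .
\end{equation}
Define $U(r,\xi)$ by $U_{\xi\xi}=-2(s_b-\bar s)$ with $U=U_\xi=0$ at $\xi=0$. Define $V(z)$ by $V''=-2(\chi-\bar\chi)$ with $V=V'=0$ at $z=1$. We choose
\begin{align}
h&=1-z^2+n^{-2}U(r,nz)+\eta\,\omega^2V(z),\label{h}\\
f&=\frac1r\int_{r_H}^r\big(1-\bar s-\eta\,\omega^2\bar\chi\big)\,dr' .\label{f}
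\end{align}
Then $f=f_b+O(\eta)(r-r_H)$ is nondegenerate for large $n$, and (\ref{scal}) becomes
\begin{equation}
\frac{r^2}{2}\Sc=s_b(r,nz)+\eta\,\omega^2\chi-\frac{r^2f\,h_r^2}{4h^2}.
\label{scal2}
\end{equation}

We need to control the last term, including at the poles. The function $s_b-\bar s$ is even and periodic with zero mean. Hence $U_\xi$ is odd and periodic, and $U$ is periodic and vanishes to second order at every integer. Also $U=0$ for $\omega\le\delta$. The distance from $nz$ to the nearest integer is at most
\begin{equation}
d=\min\{1,\ n(1-z^2)\},\qquad\text{and}\qquad 1-z^2\le d\le2\chi .
\end{equation}
So $U$ and $U_r$ are $O(\omega d^2)$ at $\xi=nz$, and $d^2\le2n\chi(1-z^2)$. Next, $V'(0)=0$, so $V$ is even. From $|V''|\le2$ we get $|V|\le(1-|z|)^2\le2\chi(1-z^2)$. Altogether,
\begin{equation}
H\equiv\frac{h}{1-z^2}=1+O(\eta\chi),\qquad \frac{h_r}{h}=O(\eta\,\omega\chi).
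\label{hest}
\end{equation}
The function $H$ is smooth and positive, and equals 1 at $z=\pm1$. The bracket in (\ref{ansatz}) is $H\,d\Omega^2+(H^{-1}-H)\,dz^2/(1-z^2)$, which is therefore a smooth metric on the sphere. At the horizon $g$ is smooth in the coordinate $\sqrt{r-r_H}$.

\medskip\noindent\emph{The field.} Let $\mathbf B_p$ be the field dual to the closed two-form $da\wedge d\varphi$, where
\begin{equation}
a=qz+\frac1n\alpha(r,nz),\qquad \alpha(r,\xi)=\int_0^\xi\big(r^2b(r,\xi')-q\big)\,d\xi' .
\end{equation}
The function $\alpha$ is periodic. It vanishes for $\omega\le\delta$ and for $\xi$ within $\delta$ of an integer, in particular near the poles. Thus $\mathbf B_p$ is smooth and divergence-free. Its radial component is $b(r,nz)$, and
\begin{equation}
|\mathbf B_p|^2=b^2+\frac{f\,\alpha_r^2}{n^2r^2h}=b^2+O(\eta^2\omega^2\chi).
\label{Bp}
\end{equation}
The estimate holds because $\omega\ge\delta$, $n(1-z^2)\ge\delta$ and $\chi\ge\delta/2$ wherever $\alpha_r\ne0$. Equations (\ref{scal2}), (\ref{hest}) and (\ref{Bp}) give
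\begin{equation}
\frac{\Sc}{16\pi}-\rho(|\mathbf B_p|)=\frac{\eta\,\omega^2\chi}{8\pi r^2}\big(1+O(\eta)\big).
\label{slack}
\end{equation}

We supply this small remaining energy density with an azimuthal field. The left side of (\ref{slack}) is smooth in $(r,z)$. It vanishes to second order at $r=R$ and to first order at $z=\pm1$. Its quotient by $\omega^2\chi$ is therefore smooth, and is positive for large $n$. The values of $b$ lie in a compact subset of $(0,\Bm)$, near which $\rho$ has a smooth inverse with positive derivative. So $\beta=\rho^{-1}(\Sc/16\pi)=b+O(\eta)$ is smooth and less than $\Bm$, and $\beta^2-|\mathbf B_p|^2$ is $\omega^2\chi$ times a smooth positive function. Since $\chi/h$ is also smooth and positive,
\begin{equation}
\psi=\Big(\frac{\beta^2-|\mathbf B_p|^2}{r^2h}\Big)^{1/2}
\end{equation}
is $\omega$ times a smooth function. We take
\begin{equation}
\mathbf B=\mathbf B_p+\psi(r,z)\,\partial_\varphi .
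\end{equation}
The added term is divergence-free because $\partial_\varphi$ is a Killing vector, and it is orthogonal to $\mathbf B_p$. Hence $|\mathbf B|=\beta$, so (a) holds exactly, and so does (d).

At $r=R$ we have $h=1-z^2$, $b=q/R^2$ and $k=2\sqrt{f(R)}/R$. This gives (b) and (\ref{En}). The surface $r=r_H$ is minimal since $f(r_H)=0$. The closed form $r_H^2\,dz\wedge d\varphi$ has norm $r_H^2/r^2\le1$, and its integral over any enclosing surface is $4\pi r_H^2$. This gives (c) and completes the construction.

\medskip\noindent\emph{The choice of profile.} Let $r_H\in J$ and $0<2\epsilon<1-s_*(r_H)$. For a given $r\in[r_H,R]$, take a nearly optimal pair in (\ref{env}) and form the corresponding even periodic step function. Insert a short interval with the value $q/r^2$ around each integer, keeping the mean, and smooth the result. Multiplying by $r^2$ gives an even periodic function $p(\xi)$ with mean $q$, equal to $q$ near the integers, such that
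\begin{equation}
0<p/r^2<\Bm,\qquad 8\pi r^2\int_0^1\rho(p/r^2)\,d\xi<s_*(r)+\epsilon .
\label{pj}
\end{equation}
The same $p$ satisfies (\ref{pj}) at nearby radii. By compactness, $[r_H,R]$ splits into finitely many intervals, each with a function $p_j$ that satisfies (\ref{pj}) on a neighbourhood of it.

Set $r^2b=p_j$ on the $j$th interval. Pass from $p_j$ to $p_{j+1}$, and from the last one to $q$ just before the wall, by smooth convex combinations in short transition zones. These zones stay away from $r_H$, and in them $\bar s$ has a bound independent of their length. If they are short enough,
\begin{equation}
rf_b(r)\ge rf_*(r)-2\epsilon(r-r_H)\ge\big(1-s_*(r_H)-2\epsilon\big)(r-r_H).
\label{good}
\end{equation}
Thus $f_b$ is nondegenerate. Letting $n\to\infty$ in (\ref{En}) and then $\epsilon\to0$, we find
\begin{equation}
\inf E\le E_*(r_H).
\label{upper}
\end{equation}

\subsection*{D.\quad The least energy}

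Now take an arbitrary state. A surface $\Sigma$ of area $4\pi r^2$ that encloses the horizon carries the flux $4\pi q$, so the mean of $|\mathbf B|$ on it is at least $q/r^2$. Hence $q/r^2<\Bm$. For any convex nondecreasing function $\tilde\rho$ on $[0,\Bm)$, Jensen's inequality gives
\begin{equation}
\int_\Sigma\tilde\rho(|\mathbf B|)\,dA\ge4\pi r^2\tilde\rho(q/r^2).
\label{jensen}
\end{equation}
By (c), the second variation of the horizon area under a unit normal displacement is nonnegative. With the Gauss--Bonnet theorem this gives $\int\Sc\,dA\le8\pi$ on the horizon. Then (\ref{jensen}) with $\tilde\rho=\rho_*$ shows that $s_*(r_H)\le1$.

Fix a unit of length and a small $\epsilon>0$, and put
\begin{equation}
\tilde\rho=\max\{\rho_*-\epsilon,\,0\},\qquad \tilde s(r)=8\pi r^2\tilde\rho(q/r^2).
\end{equation}
This $\tilde\rho$ is convex and nondecreasing, and $\tilde\rho(B)<\rho(B)$ for $B>0$. For $r\ge r_H$ we have $\tilde s<1$, and $\tilde s$ vanishes at large $r$. Choose a smooth function $\sigma$ on $[R,\infty)$, vanishing at large $r$, with
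\begin{equation}
\tilde s\le\sigma<1,\qquad \sigma(R)>\tilde s(R),\qquad \int_R^\infty(\sigma-\tilde s)\,dr\le\epsilon .
\end{equation}

\medskip\noindent\emph{An exterior.} Attach to the wall the region $r\ge R$ with the metric $u^2dr^2+r^2d\Omega^2$ and the radial field of strength $q/r^2$. Its scalar curvature is $2\sigma/r^2$ if
\begin{equation}
2r\,\partial_ru=u^2\Delta u+u-(1-\sigma)u^3,
\label{qs}
\end{equation}
where $\Delta$ is the Laplacian of the unit sphere. Write $w=1/u$, and prescribe $w=(1-\epsilon)kR/2$ at $r=R$. By the maximum principle, $rw^2-\int_R^r(1-\sigma)\,dr'$ stays between its initial minimum and maximum. The parabolic equation (\ref{qs}) therefore has a smooth positive solution for all $r\ge R$ \cite{Bartnik}. Since $\sigma=0$ at large $r$, the metric is asymptotically flat, with $u=1+m/r+O(r^{-2})$ and ADM mass $m$ \cite{Bartnik,ST}.

Let $\langle\cdot\rangle$ be the average over the unit sphere. Define $N(r)>0$ by $(rN^2)'=1-\sigma$ and $N(R)=\langle w\rangle|_{r=R}$. As in Refs.~\cite{ST,LM}, there is a monotone quantity. We have
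\[
2r\,\partial_rw=\frac{1-\sigma}{w}-w-\Delta u,\qquad 2(rN)'=N+\frac{1-\sigma}{N},
\]
and therefore
\begin{equation}
\frac{d}{dr}\Big[rN\big(N-\langle w\rangle\big)\Big]=-(1-\sigma)\Big\langle\frac{(w-N)^2}{2Nw}\Big\rangle\le0 .
\end{equation}
The square bracket vanishes at $R$ and tends to $m-\lim_{r\to\infty}\frac r2(1-N^2)$. Since $N(R)=(1-\epsilon)(1-E/R)$, it follows that
\begin{equation}
2m\le R-R(1-\epsilon)^2(1-E/R)^2+\int_R^\infty\sigma\,dr .
\label{mup}
\end{equation}

\medskip\noindent\emph{Smoothing at the wall.} On both sides we have
\begin{equation}
\Sc\ge16\pi\tilde\rho(|\mathbf B|),
\label{dec}
\end{equation}
with strict inequality at the wall. We smooth first the field and then the metric, keeping (\ref{dec}). Use Gaussian coordinates on both sides, with $\ell$ the signed distance to the wall, and continue the exterior metric smoothly a little way inside.

Let $\Phi$ be the closed two-form dual to the interior field, and $\Phi_0$ a smooth closed continuation of the exterior one. By (b) they have the same pull-back to the wall, so $\Phi-\Phi_0=dA$ in a collar, with $A=O(\ell)$. Replace $\Phi$ by
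\begin{equation}
\Phi_0+d(\zeta A)=(1-\zeta)\Phi_0+\zeta\Phi+\zeta'\,d\ell\wedge A .
\end{equation}
Here $\zeta(\ell)\in[0,1]$ is a logarithmic cutoff. It vanishes near the wall, equals 1 outside an arbitrarily thin collar, and has $|\ell\zeta'|$ arbitrarily small. At the wall $|\Phi_0|=q/R^2\le|\Phi|$. The field strength thus increases by an arbitrarily small amount at most, and (d) and the strict form of (\ref{dec}) persist in the collar.

For the metric we use Theorem 5 of Ref.~\cite{BMN}. Suppose that two metrics $g$ and $g'$ agree on a boundary, and that the outward mean curvature for $g$ is strictly larger than for $g'$. The theorem gives a smooth metric that equals $g'$ near the boundary and $g$ outside any prescribed collar. Its scalar curvature is at least $\min\{\Sc_g,\Sc_{g'}\}$ minus any prescribed positive number. The construction is local, and its explicit formula shows that the new metric can be taken uniformly as close to $g$ as we wish.

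In our case the mean curvatures are $k$ and $(1-\epsilon)k$. We apply the theorem in a thin collar in which $\zeta=0$. There the field strength is arbitrarily close to $q/R^2$, and both scalar curvatures exceed $16\pi\tilde\rho(q/R^2)$ by a fixed amount. We obtain smooth asymptotically flat data on $S^2\times[0,\infty)$ that satisfy (\ref{dec}) and have the same mass $m$.

Let $4\pi r_0^2$ be the least area of a surface enclosing the horizon in these data. Before smoothing, the radial projection of the exterior onto the wall does not increase areas. So (c) and the uniform closeness of the metrics allow us to assume $(1-\epsilon)r_H\le r_0\le r_H$.

\medskip\noindent\emph{The mass.} Consider any asymptotically flat metric on $S^2\times[0,\infty)$ with $\Sc\ge0$ and minimal boundary. The weak inverse mean curvature flow, started from the minimizing hull of the boundary, gives connected enclosing surfaces $\Sigma_r$ of area $4\pi r^2$ for $r>r_0$. The monotonicity of the Hawking mass yields
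\begin{equation}
m\ge\frac{r_0}{2}+\frac1{16\pi}\int_{r_0}^\infty dr\int_{\Sigma_r}\Sc\,dA
\end{equation}
(Ref.~\cite{HI}, Theorem 3.1, Lemma 4.2, Formula 5.8 and Lemma 7.4). With (\ref{jensen}) and (\ref{dec}) this gives
\begin{equation}
2m\ge(1-\epsilon)r_H+\int_{r_H}^\infty\tilde s\,dr .
\label{mlow}
\end{equation}
Comparing (\ref{mup}) with (\ref{mlow}) and letting $\epsilon\to0$, we find
\begin{equation}
0<(1-E/R)^2\le f_*(R),\qquad\text{so that}\qquad E\ge E_*(r_H).
\label{lower}
\end{equation}
Only the inequality $\Sc\ge16\pi\rho(|\mathbf B|)$ was used, so extra matter with nonnegative energy density cannot lower this bound.

The borderline states with $s_*(r_H)=1$ do not affect the free energy. By (\ref{lower}) they have $f_*(R)>0$, so the largest radius with $s_*=1$ is less than $R$. That radius is the lower endpoint of $J$. It has the same $E_*$ and at least the same entropy. Together with (\ref{upper}), this proves the following.

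\medskip\noindent\textbf{Result 1.} \emph{For every $r_H\in J$, the infimum of the energy over all states with horizon radius $r_H$ is $E_*(r_H)$ of Eq.~(\ref{Estar}). For every $T>0$,}
\begin{equation}
F(T)=\inf_{r_H\in J}\big[E_*(r_H)-\pi r_H^2T\big].
\label{FT}
\end{equation}

\subsection*{E.\quad The barrier}

Consider a nondegenerate spherical black hole with $q/r_H^2<\Bm$. Then $s_*(r_H)\le s(r_H)<1$, so $r_H\in J$. By Result 1 it minimizes the energy exactly when $s=s_*$ on $[r_H,R]$. If it does not, it might still be protected by a barrier. We show that it is not.

Suppose $E_*<E_s$, and take a profile $b$ satisfying (\ref{good}) with $\epsilon$ so small that $f_b(R)>f_s(R)$. For $0<\lambda\le1$, compress it into a fraction $\lambda$ of each period. That is, for $0\le\xi\le1$ set
\begin{equation}
b_\lambda(r,\xi)=
\begin{cases}
b\big(r,\tfrac12+(\xi-\tfrac12)/\lambda\big), & |\xi-\tfrac12|\le\lambda/2,\\
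q/r^2, & \text{otherwise}.
\end{cases}
\end{equation}
This is a profile with the same $\delta$, and
\begin{equation}
f_{b_\lambda}=\lambda f_b+(1-\lambda)f_s .
\end{equation}
These functions are uniformly nondegenerate, and $R\big(1-\sqrt{f_{b_\lambda}(R)}\big)$ decreases from $E_s$ as $\lambda$ increases.

Fix a small $\lambda_0$. Join the uniform profile $q/r^2$ to $b_{\lambda_0}$ by linear interpolation, and then increase $\lambda$ from $\lambda_0$ to 1. During the first stage the profile is uniform except on a fraction $\lambda_0$ of each period, so $\bar s=s+O(\lambda_0)$. The metric function stays nondegenerate, and the energy changes by $O(\lambda_0)$.

This is a compact continuous family of profiles with common $\delta$ and $c$. The construction of Part C therefore applies to all of them with one large $n$. It gives a continuous path of states on which (\ref{En}) holds uniformly. The first state of this path has $U=\alpha=0$. For it, the estimates of Part C hold for every $0<\eta\le n^{-1/2}$. Lowering $\eta$ to zero joins it to the spherical black hole, with an energy change $O(n^{-1/2})$. Choosing first $\epsilon$, then $\lambda_0$, and then $n$, we obtain the following alternative.

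\medskip\noindent\textbf{Result 2.} \emph{A nondegenerate spherical black hole with $q/r_H^2<\Bm$ minimizes the energy at fixed entropy if and only if $\rho=\rho_*$ on $[q/R^2,\,q/r_H^2]$. Otherwise, for every $\epsilon>0$, a continuous path of states of the same entropy leads from it to a state with $E<E_*+\epsilon$, and $E<E_s+\epsilon$ along the whole path.}

\medskip
Since $S$ is constant on the path, the barrier in $F_{off}$ is also arbitrarily small, at every temperature.

\subsection*{F.\quad The heat capacity and the free energy}

First let $\Bm=\infty$. The scalar curvature of the spherical solution is $16\pi\rho(q/r^2)$, so a regular centre requires $\rho$ to be bounded \cite{Bron}, as it is in (\ref{rhoB}). Convexity gives $\rho_*(B)\le(B/B')\rho(B')$ for every $B'>B$, and hence $\rho_*\equiv0$. Physically, the whole flux can pass through an arbitrarily small area at bounded energy density. Therefore $J=(0,R)$ and
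\begin{equation}
E_*(r_H)=R\Big(1-\sqrt{1-r_H/R}\Big).
\label{Eschw}
\end{equation}

This infimum is not attained. Every state obeys (d) with some finite bound $B'$. The envelope on $[0,B')$ is positive at every $B>0$, because the line $x\mapsto\rho(B/2)(x-B/2)/B'$ lies below $\rho$ there. So (\ref{lower}), applied with this bound, places $E$ strictly above (\ref{Eschw}).

The temperature and heat capacity that follow from (\ref{Eschw}) are York's \cite{York},
\begin{equation}
T_*=\frac{dE_*}{dS}=\frac{1}{4\pi r_H\sqrt{1-r_H/R}},\qquad
C_*=\frac{4\pi r_H^2(R-r_H)}{3r_H-2R}.
\end{equation}
Thus $E_*-TS$ has no local minimum in $0<r_H<2R/3$, a range that contains all the small black holes of Part A. With $v=\sqrt{1-r_H/R}$,
\begin{equation}
E_*-TS=R(1-v)\big[1-\pi RT(1-v)(1+v)^2\big].
\end{equation}
The maximum of $(1-v)(1+v)^2$ is $32/27$, at $v=1/3$. Equation (\ref{FT}) now gives the free energy.

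\medskip\noindent\textbf{Result 3.} \emph{Let $\Bm=\infty$ and let $\rho$ be bounded, as in the Bardeen theory. For every charge and all couplings,}
\begin{equation}
F(T)=
\begin{cases}
0, & T\le T_c,\\
R\big(1-\sqrt{1-r_+/R}\big)-\pi r_+^2T, & T>T_c,
\end{cases}
\qquad T_c=\frac{27}{32\pi R},
\end{equation}
\emph{where $r_+>8R/9$ is the larger root of $T_*(r_+)=T$. No nondegenerate spherical black hole of the theory minimizes $F_{off}$, and each is joined to states of lower $F_{off}$ over an arbitrarily small barrier.}

\medskip
Finally we find the field strength needed to undercut a given Bardeen black hole. Put $x=B/B_0$ and $\phi(x)=\big(x/(1+x)\big)^{5/2}$. Then
\begin{equation}
\phi'=\frac{5x^{3/2}}{2(1+x)^{7/2}},\qquad \phi''=\frac{5x^{1/2}(3-4x)}{4(1+x)^{9/2}} .
\end{equation}
At the horizon $x_H=q^2/r_H^2<1/2$, so the whole exterior lies in the convex range $x<3/4$. The difference between $\phi$ and its tangent at $x_H$ is positive on $[0,3/4]$ except at $x_H$. Beyond $3/4$ it is strictly concave and tends to $-\infty$. So the equation
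\begin{equation}
\phi(x_c)=\phi(x_H)+\phi'(x_H)(x_c-x_H)
\label{xc}
\end{equation}
has exactly one root $x_c>3/4$. This root is simple and depends continuously on $x_H$. It tends to about $1.53$ at extremality, and $x_c\simeq\frac25(r_H/q)^3$ for $r_H\gg q$. Let $B_c=x_cB_0$.

If $\Bm\le B_c$, the function that equals $\rho$ up to $q/r_H^2$ and follows the tangent afterwards is convex and lies below $\rho$ on $[0,\Bm)$. Then $\rho_*=\rho$ throughout the exterior. Conversely, if $\rho_*=\rho$ at $q/r_H^2$, a supporting line of $\rho_*$ there must be the tangent of $\rho$. The tangent then lies below $\rho$ on $[0,\Bm)$, which forces $\Bm\le B_c$. By Result 2, $B_c$ is the exact threshold.

When $\Bm<B_c$, the same argument gives $E_*=E_s$ at all nearby horizon radii. Stability is then decided by the spherical family (\ref{fs}) at fixed couplings, for which
\begin{equation}
\frac{d}{dr_H}(E_s-TS)=2\pi r_H(T_s-T),\qquad T_s=\frac{1-s(r_H)}{4\pi r_H\sqrt{f_s(R)}} .
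\end{equation}
At the Bardeen solution $s(r_H)=3/(y+1)$ and $r_Hs'/s=(2-3y)/(y+1)$, so $T_s=T_{loc}$. Using $\partial f_s(R)/\partial r_H=-\big(1-s(r_H)\big)/R$, the heat capacity at fixed couplings is
\begin{equation}
C=T_s\frac{dS}{dT_s}=\frac{4\pi r_H^2(y+1)(y-2)}{\dfrac{r_H(y-2)^2}{Rf(R)}-2(y^2-10y+4)} .
\label{C}
\end{equation}

\medskip\noindent\textbf{Result 4.} \emph{Consider a nonextremal Bardeen black hole at its own wall temperature, with $\Bm>q/r_H^2$.}
\begin{enumerate}
\item[(i)] \emph{It minimizes the energy among all states of the same entropy if and only if $\Bm\le B_c$.}
\item[(ii)] \emph{If $\Bm<B_c$ and $1/C>0$, it minimizes $F_{off}$ among all states whose horizon radius is close enough to $r_H$. If $1/C<0$, neighbouring spherical states already have lower $F_{off}$.}
\item[(iii)] \emph{If $\Bm>B_c$, it is joined to states of lower $F_{off}$ over an arbitrarily small barrier, whatever the sign of $C$.}
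\end{enumerate}

\section*{III.\quad Discussion}

We have calculated the least energy and the free energy of a magnetic black hole in a round cavity without a symmetry assumption. Both depend on the electrodynamics only through the convex envelope of its energy density. When the energy density is convex, as in Maxwell and Born--Infeld theory, the spherical calculation is exact. For the Bardeen theory, and for any other bounded energy density, the envelope vanishes and the charge drops out. There is then a single transition, at $T_c=27/(32\pi R)$, between vanishing horizon area and a large black hole.

The three branches of Ref.~\cite{MC} exist exactly when $\mu_R>147\sqrt{14}/76$, but a positive heat capacity does not make them stable. Rearranging the flux at fixed entropy lowers the energy by almost $E_s-E_*$. In a large cavity this is $M-r_H/2$, which approaches the fraction $1-(2/3)^{3/2}\approx0.46$ of the mass at extremality. There is no conflict with the linear stability of the exterior \cite{MS}, because the layers need fields above $B_c$, however little volume they fill. Excluding such fields restores the minimum. It also excludes the region $r\le q/\sqrt{x_c}$ of the Bardeen solution, and with it the regular centre.

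These conclusions concern the classical free energy of purely magnetic, time-symmetric states with one horizon. The layered states solve the constraints exactly, but we do not claim that they are static, and we have not calculated a decay rate. Gradient terms in the Lagrangian, or flux quantization, could limit how thin the layers can be and restore a finite barrier. Such a barrier would depend on physics that the Bardeen Lagrangian does not contain.

\begin{thebibliography}{99}
\bibitem{Bek}J. D. Bekenstein, Phys. Rev. D7(1973)2333
\bibitem{Haw}S. W. Hawking, Commun. Math. Phys. 43(1975)199
\bibitem{York}J. W. York, Phys. Rev. D33(1986)2092
\bibitem{WY}B. F. Whiting, J. W. York, Phys. Rev. Lett. 61(1988)1336; H. W. Braden, J. D. Brown, B. F. Whiting, J. W. York, Phys. Rev. D42(1990)3376
\bibitem{BY}J. D. Brown, J. W. York, Phys. Rev. D47(1993)1407
\bibitem{CV}S. Carlip, S. Vaidya, Class. Quantum Grav. 20(2003)3827
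\bibitem{WWY}P. Wang, H. Wu, H. Yang, arXiv:1901.06216
\bibitem{Bardeen}J. M. Bardeen, Proceedings of GR5, Tbilisi (1968)
\bibitem{ABG}E. Ay\'on-Beato, A. Garc\'ia, Phys. Lett. B493(2000)149
\bibitem{Bron}K. A. Bronnikov, Phys. Rev. D63(2001)044005
\bibitem{MC}J. Man, H. Cheng, arXiv:1304.5686
\bibitem{MZ}M.-S. Ma, R. Zhao, Class. Quantum Grav. 31(2014)245014
\bibitem{Tzikas}A. G. Tzikas, arXiv:2012.03349
\bibitem{SS}F. Simovic, I. Soranidis, Phys. Rev. D109(2024)044029
\bibitem{Cui}Y. Cui, arXiv:2612.07551
\bibitem{WW}S.-P. Wu, S.-W. Wei, arXiv:2407.19702
\bibitem{BO}G. Barbagallo, T. Ort\'in, arXiv:2605.02813
\bibitem{MS}C. Moreno, O. Sarbach, Phys. Rev. D67(2003)024028
\bibitem{DT}A. De Felice, S. Tsujikawa, Phys. Rev. Lett. 134(2025)081401
\bibitem{Dac}B. Dacorogna, \emph{Direct Methods in the Calculus of Variations}, 2nd ed., Springer (2008)
\bibitem{Condon}J. H. Condon, Phys. Rev. 145(1966)526
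\bibitem{MaS}C. Mantoulidis, R. Schoen, arXiv:1412.0382
\bibitem{Jang}P. S. Jang, Phys. Rev. D20(1979)834
\bibitem{HI}G. Huisken, T. Ilmanen, J. Diff. Geom. 59(2001)353
\bibitem{ST}Y. Shi, L.-F. Tam, J. Diff. Geom. 62(2002)79
\bibitem{Miao}P. Miao, arXiv:0901.2697
\bibitem{LM}S. Lu, P. Miao, J. Diff. Geom. 113(2019)519
\bibitem{AKY}A. Alaee, M. Khuri, S.-T. Yau, arXiv:1910.07081
\bibitem{CM}P.-N. Chen, S. McCormick, arXiv:2002.04557
\bibitem{Bartnik}R. Bartnik, J. Diff. Geom. 37(1993)31
\bibitem{BMN}S. Brendle, F. C. Marques, A. Neves, Invent. Math. 185(2011)175
\end{thebibliography}
\end{document}
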